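# Ellipsoid covers without the quasi-convexity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik, Li and Weissblat proved that a quasi-distance on $\mathbb R^n$ comes from a continuous ellipsoid cover exactly when it is 1-Ahlfors regular and every ball is comparable to a concentric ellipsoid. We weaken the second hypothesis, assuming only that balls are neighbourhoods of their centres. In every dimension it can be replaced by one inequality for three collinear points. In the plane it can be replaced by a bound on the area of the convex hull of a ball. This last statement is false in every dimension $n\ge3$. We also replace Ahlfors regularity by doubling, and give a characterization that mentions no measure.

## 1. Introduction

A *quasi-distance* on $\mathbb R^n$ is a symmetric function $\rho\ge0$ that vanishes exactly on the diagonal and satisfies $\rho(x,z)\le\kappa(\rho(x,y)+\rho(y,z))$. Its balls are $B_\rho(x,r)=\{y:\rho(x,y)<r\}$. We write $|X|$ for Lebesgue outer measure and $\sim$ for comparability up to multiplicative constants.

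A *continuous ellipsoid cover* $\Theta$, introduced by Dahmen, Dekel and Petrushev [DDP], is a family of ellipsoids $\theta_{x,t}=x+M_{x,t}\mathbb B^n$, $x\in\mathbb R^n$, $t\in\mathbb R$, where $\mathbb B^n$ is the closed unit ball. One requires $|\theta_{x,t}|\sim2^{-t}$ and, for some positive constants $a_3,\dots,a_6$,
$$a_32^{-a_4s}\le\|M_{y,t+s}^{-1}M_{x,t}\|^{-1}\le\|M_{x,t}^{-1}M_{y,t+s}\|\le a_52^{-a_6s}$$
whenever $s\ge0$ and $\theta_{x,t}\cap\theta_{y,t+s}\neq\emptyset$. A cover induces the quasi-distance
$$\rho_\Theta(x,y)=\inf\{|\theta|:x,y\in\theta\in\Theta\}.$$
It also carries a theory of Hardy spaces $H^p$ for all $0<p\le1$ [DPW].

### The previous result

Consider the following conditions, with constants independent of $x$ and $r$.

- **(A)** $|B_\rho(x,r)|\sim r$.
- **(Q)** There is an ellipsoid $\xi$ centred at $x$ with $\xi\subset B_\rho(x,r)\subset x+Q(\xi-x)$.

**Theorem 0** (Bownik, Li and Weissblat [BLW, Theorem 4.9]). *Every $\rho_\Theta$ satisfies (A) and (Q). Conversely, if $\rho$ satisfies (A) and (Q), then $\rho\sim\rho_\Theta$ for some continuous ellipsoid cover $\Theta$.*

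To my knowledge this is the best characterization available. Condition (Q) assumes the ellipsoids in advance, together with their centres. The theorem does not apply directly even to convex balls, because the John ellipsoid of $B_\rho(x,r)$ need not be centred at $x$.

### New results

We use the following conditions, again with uniform constants.

- **(N)** Each $B_\rho(x,r)$ is a Euclidean neighbourhood of $x$.
- **(S)** $\rho(x,z)\le C\rho(x,y)$ whenever $z$ lies on the segment $[x,y]$.
- **(H)** $|\operatorname{conv}B_\rho(x,r)|\le C|B_\rho(x,r)|$.
- **(D)** $0<|B_\rho(x,2r)|\le C|B_\rho(x,r)|<\infty$.

Condition (N) is purely qualitative. Both (N) and (H) follow at once from (Q).

**Theorem 1.** *A quasi-distance $\rho$ on $\mathbb R^n$ is comparable to some $\rho_\Theta$ if and only if it satisfies (N), (A) and (S).*

In particular, this holds whenever (A) holds and the balls are open and convex, or merely open and star-shaped about their centres.

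The main result is that in the plane no inner containment of any kind is needed.

**Theorem 2.** *Let $n\le2$. A quasi-distance $\rho$ on $\mathbb R^n$ is comparable to some $\rho_\Theta$ if and only if it satisfies (N), (A) and (H).*

*For every $n\ge3$ there is a quasi-distance that satisfies (N), (A) and (H) but is not comparable to any $\rho_\Theta$.*

To remove (A), call $\rho$ and $\rho'$ *quasisymmetrically equivalent* if there is a homeomorphism $\eta$ of $[0,\infty)$ with
$$\frac{\rho'(x,y)}{\rho'(x,z)}\le\eta\Big(\frac{\rho(x,y)}{\rho(x,z)}\Big)\qquad(x\ne z).$$
This is an equivalence relation; see [He, Chapter 10].

**Theorem 3.** *For a quasi-distance $\rho$ on $\mathbb R^n$ the following are equivalent.*

*(a) $\rho$ is quasisymmetrically equivalent to some $\rho_\Theta$.*

*(b) $\rho$ satisfies (N), (D) and (S).*

*(c) There is a homeomorphism $\eta$ of $[0,\infty)$ such that $\rho(x,x+tv)\le\eta(|t|)\,\rho(x,x+v)$ for all $x,v\in\mathbb R^n$ and $t\in\mathbb R$.*

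*If $n\le2$, they are also equivalent to:*

*(d) $\rho$ satisfies (N), (D) and (H).*

*When they hold, $\Theta$ can be chosen so that $\rho_\Theta(x,y)\sim|B_\rho(x,\rho(x,y))|$.*

Condition (c) involves one line at a time and no measure. Condition (b) covers the Grushin-type example at the end of [BLW], whose verification is left to the reader there: its balls are open rectangles with doubling areas.

We prove sufficiency by deriving (Q) from the new hypotheses and then applying Theorem 0. We also use John's theorem [J]: every convex body lies between an ellipsoid and its concentric dilate by $n$.

## 2. Preliminaries

By Macías and Segovia [MS] (see also [He, Chapter 14]), there are a metric $d$ and a number $q\ge1$ with $\rho\sim d^q$. Put
$$B(x,r)=\{y:d(x,y)<r\},\qquad K(x,r)=\operatorname{conv}B(x,r).$$
Diameters refer to $d$. A set is *$\delta$-separated* if its distinct points have $d$-distance at least $\delta$. Topological terms and the word "bounded" refer to the Euclidean structure. Under (N), the metric $d$ is continuous and its balls are open.

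Suppose (S) holds. Then a segment with endpoints in $B(x,r)$ lies in $B(x,Cr)$. Iterating $n$ times and using Carathéodory's theorem gives a constant $L\ge1$ with
$$K(x,r)\subset B(x,Lr).\tag{2.1}$$

**Necessity in Theorems 1 and 2.** By Theorem 0, $\rho_\Theta$ satisfies (A) and (N). It satisfies (S) with $C=1$, since ellipsoids are convex. These three conditions pass to comparable quasi-distances, and they imply (H) by (2.1).

For sufficiency, assume (N), (A), and either (S) or (H). In both cases
$$cr^q\le|B(x,r)|\le|K(x,r)|\le Cr^q.\tag{2.2}$$
Until the end of Section 4, the positive constants $c,C$ depend only on $n$, $q$ and the constants in the hypotheses. An open convex set of finite volume is bounded, so all balls are bounded.

**Lemma 2.1.** *Let $V\subset V'$ be bounded convex sets with nonempty interior, and suppose $|V'|\le m|V|$. Then $V'-V'\subset C_nm(V-V)$. Also, $V$ contains a translate of $c_n(V-V)$.*

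*Proof.* By John's theorem and affine invariance, assume that $V$ contains the open unit ball and lies in $n\mathbb B^n$. The last assertion is then clear. If $p\in V'$, then $V'$ contains a cone of volume $c_n|p|$ with apex $p$. Hence $|p|\le C_nm$. ∎

**Lemma 2.2.** *There are inner-product norms $\|\cdot\|_{x,r}$, continuous in $x$ for each fixed $r$, whose closed unit balls $E(x,r)$ satisfy*
$$K(x,r)-K(x,r)\subset E(x,r)\subset C\big(K(x,r)-K(x,r)\big).\tag{2.3}$$
*If $s\le r$ and $d(x,y)\le r$, then*
$$c\|v\|_{x,r}\le\|v\|_{y,s}\le C(r/s)^q\|v\|_{x,r}.\tag{2.4}$$

*Proof.* Both $K(y,s)$ and $K(x,r)$ lie in $K(x,2r)$. So (2.2) and Lemma 2.1 give (2.4) for the gauges of the sets $K(x,r)-K(x,r)$. By John's theorem these gauges are comparable to inner-product norms $|\cdot|_{x,r}$.

Fix $r$, and take a locally finite continuous partition of unity $(\varphi_i)$ with $\varphi_i$ supported in a ball $B(x_i,r)$. Set
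$$\|v\|_{x,r}^2=c\sum_i\varphi_i(x)|v|_{x_i,r}^2.$$
This norm is comparable to $|\cdot|_{x,r}$, and (2.3) holds if $c$ is small. ∎

In particular $B(x,r)\subset x+E(x,r)$ and $|E(x,r)|\sim r^q$. Moreover, $K(x,r)$ contains a translate of $cE(x,r)$.

**Reduction.** It suffices to find $\varepsilon_0>0$ such that
$$x+\varepsilon_0E(x,r)\subset B(x,r)\qquad\text{for all }x,r.\tag{2.5}$$
Indeed, $B_\rho(x,r^q)$ lies between $B(x,cr)$ and $B(x,Cr)$. By (2.3)–(2.5) it then lies between $x+c'E(x,r)$ and $x+C'E(x,r)$. This is (Q), so Theorem 0 applies.

**Lemma 2.3** (packing). *Suppose $B(y,\delta)\subset W$ for all $y\in Y$. Then every $\delta$-separated subset of $Y$ has at most $C|W|\delta^{-q}$ points. If $Y$ is connected, then $\operatorname{diam}Y\le C|W|\delta^{1-q}$.*

*Proof.* Balls of radius $\delta/2$ about $\delta$-separated points are disjoint. If $Y$ is connected and $y_0\in Y$, the values of $d(y_0,\cdot)$ on $Y$ fill an interval of length at least $\frac12\operatorname{diam}Y$. So $Y$ has a $\delta$-separated subset with at least $\operatorname{diam}Y/(2\delta)$ points. ∎

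## 3. Proof of Theorem 1

Assume (S). We show that every point is a convex combination of points lying deep inside nearby hulls.

Fix $r$, and take $(\varphi_i)$ and $(x_i)$ as in the proof of Lemma 2.2. Choose $p_i$ with $p_i+cE(x_i,r)\subset K(x_i,r)$, and define the continuous map
$$g(y)=\sum_i\varphi_i(y)p_i.$$
If $\varphi_i(y)\ne0$, then $K(x_i,r)\subset K(y,2r)$ and $E(y,r)\subset CE(x_i,r)$. Convexity and (2.1) give
$$g(y)+c'E(y,r)\subset K(y,2r)\subset B(y,2Lr).\tag{3.1}$$
In particular $[y,g(y)]\subset B(y,2Lr)$.

Given $x$, take a closed Euclidean ball $P$ centred at $x$ whose interior contains $B(x,2Lr)$. For $y\in\partial P$ we have $d(x,y)\ge2Lr$, so $x\notin[y,g(y)]$. Thus, on $\partial P$, the straight-line homotopy from the identity to $g$ avoids $x$. By homotopy invariance of the Brouwer degree, $x=g(y)$ for some $y\in P$.

For this $y$, (3.1) gives $d(x,y)<2Lr$ and $x+c'E(y,r)\subset B(x,4Lr)$. By (2.4), $E(x,4Lr)\subset CE(y,r)$. Since $r$ is arbitrary, (2.5) follows. ∎

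## 4. Proof of Theorem 2 for $n\le2$

We now use only (2.2) and the continuity of $d$.

Let $n=1$. The balls $B(y,r)$ with $y\in x+E(x,r)$ all lie in one interval of length $Cr^q$. By Lemma 2.3, the interval $x+E(x,r)$ has diameter at most $Cr$. With (2.4), this proves (2.5).

From now on $n=2$. Balls need not be connected, so let $U(x,r)$ be the component of $B(x,r)$ that contains $x$. It is open and path-connected.

We first show that the convex hull of $U(x,r)$ has area comparable to $r^q$. We then show that a failure of (2.5) would force disjoint curves to cross.

We will often use the following observation.

> $(*)$ If a Jordan curve $\gamma$ encloses $x$ and $d(x,\gamma)\ge r$, then $\gamma$ encloses $U(x,r)$. Hence $\operatorname{conv}U(x,r)\subset\operatorname{conv}\gamma$.

Let $T$ be affine with $|\det T|=r^q$. Replacing $d$ by $d(T\cdot,T\cdot)/r$, and pulling back the norms, preserves (2.2)–(2.4) with the same constants. So we may *normalize at $(x,r)$*, that is, assume that $x=0$, $r=1$, and $E(0,1)$ is a Euclidean disc. Then
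$$c|v|\le\|v\|_{y,\delta}\le C\delta^{-q}|v|\qquad\text{if }d(0,y)\le2,\ \delta\le1.\tag{4.1}$$

### 4.1. Flat components are short

**Lemma 4.1.** *For every $\varepsilon>0$ there is $\omega>0$ such that, for all $x$ and $r$,*
$$|\operatorname{conv}U(x,2r)|\le\omega r^q\quad\Longrightarrow\quad U(x,r)\subset x+\varepsilon E(x,r).$$

*Proof.* Normalize at $(x,r)$. Suppose the area bound holds but the inclusion fails. After a rotation, $U(0,1)$ contains a point $p=(\ell,0)$ with $\ell\ge c\varepsilon$. For $y\in U(0,2)$ the triangle with vertices $0,p,y$ has area at most $\omega$. Hence
$$U(0,2)\subset\{|y_2|\le\tau\},\qquad\tau=2\omega/\ell.$$
We will choose $\delta=\delta(\varepsilon)<1$, and then $\omega$ so small that $\tau\le\delta^q$.

For each $u\in[0,\ell]$, the connected set $U(0,1)$ has a point with first coordinate $u$. Move upward from this point until reaching $\partial U(0,2)$, where $d(0,\cdot)=2$. This shows that $d(0,\cdot)$ takes every value in $[1,2]$ on $\{u\}\times[-\tau,\tau]$.

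Let $(z_i)$ be a maximal $\delta$-separated subset of $Y=\{y:|y_2|\le\tau,\ d(0,y)\le2\}$. Let $I_i$ be the projection of $Y\cap B(z_i,\delta)$ to the first axis. The balls $B(z_i,\delta)$ cover $Y$, and $d(0,\cdot)$ oscillates by at most $2\delta$ on each. So every $u\in[0,\ell]$ lies in at least $1/(2\delta)$ of the sets $I_i$, and
$$\sum_i|I_i|\ge\frac{\ell}{2\delta}.\tag{4.2}$$

Put $E_i=E(z_i,\delta)$. Let $w_i\in E_i$ have maximal second coordinate, say $h_i$. By (4.1), $|w_i|\le C$ and $c\delta^q\le h_i\le C$. Since $|E_i|\le C\delta^q$, horizontal vectors in $E_i$ have length at most $C\delta^q/h_i$.

If $v\in E_i$ and $|v_2|\le2\tau$, then $v-(v_2/h_i)w_i$ is a horizontal vector in $2E_i$. Hence $|v_1|\le C(\delta^q+\tau)/h_i$, and so
$$|I_i|\le C\delta^q/h_i.$$

The balls $B(z_i,\delta)$ with $h\le h_i<2h$ lie in one rectangle of size $C\times Ch$, because $\tau\le\delta^q\le Ch$. By Lemma 2.3 there are at most $Ch\delta^{-q}$ of them. Each dyadic range of $h_i$ therefore contributes at most $C$ to $\sum_i|I_i|$. Thus $\sum_i|I_i|\le C\log(2/\delta)$, which contradicts (4.2) for small $\delta=\delta(\varepsilon)$. ∎

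### 4.2. Separating curves

Define the closed set
$$\Omega(x,\delta)=\{y:\|y-x\|_{y,\delta}\le3\}.$$

**Lemma 4.2.** *There is a constant $M\ge1$ with the following property. For all $x$, all $\delta>0$ and all $t\ge2M\delta$, there is a Jordan curve $\gamma\subset U(x,t+M\delta)$ enclosing $x$ such that:*

1. *$|d(x,y)-t|<M\delta$ for all $y\in\gamma$;*
2. *every path in $\gamma\cap\Omega(x,\delta)$ has diameter at most $M\delta$.*

*Proof.* Put $\Omega=\Omega(x,\delta)$. Completing the square, write
$$\|v\|_{y,\delta}^2=\frac{(v_1-h(y)v_2)^2}{a(y)^2}+\frac{v_2^2}{b(y)^2}.$$
Here $a>0$, $b>0$ and $h$ are continuous, and $ab\sim\delta^q$.

*Step 1. There is a constant $M_0$ such that the following holds. If $Y\subset\Omega$ is compact and connected, and $|h-h_0|\le a/b$ on $Y$ for some real $h_0$, then $\operatorname{diam}Y\le M_0\delta$.*

For $y\in Y$ we have
$$B(y,\delta)\subset x+4E(y,\delta)\subset x+\{v:|v_1-h_0v_2|\le8a(y),\ |v_2|\le4b(y)\}.$$
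So all such balls with $b(y)$ in a given dyadic range lie in one parallelogram of area $C\delta^q$.

Write $\operatorname{diam}Y=m\delta$, and assume $m\ge2$. By (2.4), the values of $b$ on $Y$ are within a factor $Cm^q$ of one another. Hence at most $C\log m$ dyadic ranges occur. Lemma 2.3 gives $m\le C\log m$, so $m$ is bounded.

*Step 2. A perturbed distance function.* Put $M_1=M_0+2$ and $M=M_1+1$. Choose $\lambda>0$ so large that $2\pi/\lambda\le a/b$ on the compact set $\{d(x,\cdot)\le t+M\delta\}$. Define
$$w(y)=d(x,y)+M_1\delta\sin(\lambda h(y)).$$
On the set $\{|w-t|<\delta\}$ we have $|d(x,\cdot)-t|<M\delta$.

Consider a path in $\Omega\cap\{|w-t|<\delta\}$. Suppose $h$ oscillates by at least $2\pi/\lambda$ along it. Then on some subpath the range of $h$ has length exactly $2\pi/\lambda$. This subpath has diameter at most $M_0\delta$ by Step 1, and $\sin(\lambda h)$ takes both values $\pm1$ on it. So $w$ oscillates by at least $(2M_1-M_0)\delta>2\delta$, which is impossible.

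Hence $h$ oscillates by less than $2\pi/\lambda$. By Step 1, the whole path has diameter at most $M_0\delta$.

*Step 3. The curve.* Take a smooth function $\tilde w$ with $|\tilde w-w|<\delta/2$ everywhere. By Sard's theorem it has a regular value $t'$ with $|t'-t|<\delta/2$. Since $t\ge2M\delta$, we have $\tilde w(x)<t'$. Also $\{\tilde w\le t'\}\subset B(x,t+M\delta)$.

The component of $\{\tilde w\le t'\}$ containing $x$ is therefore a compact, smoothly bounded region in $U(x,t+M\delta)$. Let $\gamma$ be its outer boundary curve. Then $\gamma$ encloses $x$, and $|w-t|<\delta$ on $\gamma$. Both assertions follow from Step 2. ∎

### 4.3. Components have large hulls

**Proposition 4.3.** *$|\operatorname{conv}U(x,r)|\ge cr^q$ for all $x$ and $r$.*

*Proof. Step 1. There is a constant $\omega_0>0$ such that, whenever $|\operatorname{conv}U(y,2s)|\le\omega_0s^q$, some Jordan curve $\gamma\subset U(y,s)$ encloses $y$ and satisfies*
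$$d(y,\gamma)\ge s/2,\qquad\operatorname{diam}\gamma\le s/4.\tag{4.3}$$

Apply Lemma 4.2 at $y$ with $\delta=s/(4M)$ and $t=3s/4$. It gives a curve $\gamma\subset U(y,s)$ enclosing $y$, with $d(y,\gamma)\ge s/2$. If $\omega_0$ is small, then (2.4) and Lemma 4.1 give
$$\|z-y\|_{z,\delta}\le C(4M)^q\|z-y\|_{y,s}\le3\qquad(z\in\gamma).$$
So $\gamma\subset\Omega(y,\delta)$, and therefore $\operatorname{diam}\gamma\le M\delta=s/4$.

*Step 2. Fix $x$ and put $F(r)=|\operatorname{conv}U(x,r)|>0$. Then*
$$F\big(r+C_1F(r)^{1/q}\big)\ge2F(r)\qquad\text{for all }r>0,\tag{4.4}$$
*where $C_1$ is a constant.*

Define $s$ by $\omega_0s^q=2F(r)$. Suppose that $m\ge4$ is an integer with $F(r+(m+2)s)\le2F(r)$. It suffices to bound $m$ by a constant.

Put $U=U(x,r+ms)$. Step 1 applies at every $y\in U$, because $U(y,2s)\subset U(x,r+(m+2)s)$. Start with $y_0=x$. As long as $d(x,y_j)<r+(m-1)s$, let $\gamma_j$ be the curve around $y_j$ given by Step 1, and pick $y_{j+1}\in\gamma_j$. By induction, $\gamma_j\subset U(y_j,s)\subset U$.

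By (4.3), $\gamma_j\subset U(y_{j+1},s/2)$. So $\gamma_{j+1}$ encloses $\gamma_j$ by $(*)$, and all these curves enclose $x$.

Also by (4.3), $d(\gamma_j,\gamma_{j+1})\ge s/4$. Since $d$ is uniformly continuous on $\overline U\times\overline U$, consecutive curves are at Euclidean distance at least some $\beta>0$ independent of $j$. The Euclidean distance from $x$ to $\gamma_j$ thus grows by at least $\beta$ at each step. As $U$ is bounded, the process stops at a point $y_k$ with $d(x,y_k)\ge r+(m-1)s$.

Since $d(y_j,y_{j+1})<s$, each interval $[r+is,\,r+(i+1)s)$ with $1\le i\le m-2$ contains some $d(x,y_j)$. Select one such point for each odd $i$. This gives an $s$-separated set of at least $(m-2)/2$ points.

For each selected $y_j$ we have $d(x,\gamma_{j-1})\ge r$ and $\gamma_{j-1}\subset B(y_j,s)$. By $(*)$,
$$V:=\operatorname{conv}U(x,r)\subset K(y_j,s).$$
Since $|V|=\omega_0s^q/2$, Lemma 2.1 gives $B(y_j,s)\subset x+C(V-V)$. The set on the right does not depend on $j$ and has area at most $Cs^q$. Lemma 2.3 now bounds $m$, which proves (4.4).

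*Step 3.* Given $R>0$, set $r_0=R/2$ and $r_{j+1}=r_j+C_1F(r_j)^{1/q}$. By (4.4), $F(r_{j+1})\ge2F(r_j)$, so $r_j\to\infty$. Choose $k$ with $r_k\le R<r_{k+1}$. Summing a geometric series,
$$R/2<C_1\sum_{j\le k}F(r_j)^{1/q}\le CF(r_k)^{1/q}\le CF(R)^{1/q}.\qquad∎$$

### 4.4. Proof of (2.5)

Normalize at $(x,r)$. We show that, for a sufficiently small constant $\delta>0$, no point $x'$ satisfies
$$|x'|\le\delta^{2q}\quad\text{and}\quad d(0,x')\ge1.$$
This gives (2.5).

Suppose $x'$ is such a point, and let $J=[0,x']$. For small $\delta$, (4.1) gives
$$\|z\|_{y,\delta}\le1\qquad(z\in J,\ y\in B(0,1)).\tag{4.5}$$

For a path $\sigma$ that avoids $0$ and $x'$ and has its endpoints off $J$, let $\nu(\sigma)\in\mathbb Z$ be its algebraic crossing number with $J$. Explicitly, put $f(y)=y/(y-x')$ in complex notation. Then $2\pi\nu(\sigma)$ is the increment of a continuous argument of $f$ along $\sigma$, minus the increment of the principal argument between the endpoints. The number $\nu$ is additive under concatenation and vanishes on paths that miss $J$. On a closed path it equals the difference of the winding numbers about $0$ and $x'$.

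**Step 1: short arcs crossing $J$.** Let $t_0<1/8$ be a small positive constant, and assume $(M+1)\delta\le t_0/2$. For $t\in[t_0,2t_0]$, let $\gamma_t\subset B(0,3t_0)$ be the curve around $0$ given by Lemma 4.2.

If $\gamma_t$ enclosed $x'$, then $(*)$ and Proposition 4.3 would give
$$c\le|\operatorname{conv}U(x',1/2)|\le|K(0,3t_0)|\le Ct_0^q.$$
Fix $t_0$, independently of $\delta$, so small that this is false. Then $\nu(\gamma_t)=\pm1$.

The curve $\gamma_t$ encloses $U(0,t_0/2)$. By Proposition 4.3 and (2.2), $\operatorname{diam}\gamma_t\ge ct_0$, and this exceeds $M\delta$ for small $\delta$. By Lemma 4.2, $\gamma_t\not\subset\Omega(0,\delta)$.

Hence $\{y\in\gamma_t:\|y\|_{y,\delta}<3\}$ is a disjoint union of open arcs. By (4.5) and compactness, finitely many of them cover $\gamma_t\cap J$. By additivity, the closure $\alpha_t$ of one of them has $\nu(\alpha_t)\ne0$. Lemma 4.2 gives $\operatorname{diam}\alpha_t\le M\delta$.

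Let $p_t,p_t'$ be the endpoints of $\alpha_t$. If $p$ is either one, then $\|p\|_{p,\delta}=3$. So $\|y\|_{p,\delta}\ge2$ for $y\in B(p,\delta)$, and (4.5) shows that
$$U(p,\delta)\cap J=\emptyset.\tag{4.6}$$

Set
$$X_t=\alpha_t\cup U(p_t,\delta)\cup U(p_t',\delta),\qquad E_t=E(p_t,\delta).$$
We have $X_t\subset B(p_t,(M+1)\delta)$ and $p_t\in3E_t$. So (2.3) and (2.4) give
$$X_t\cup B(p_t,\delta)\subset CE_t.\tag{4.7}$$

On $X_t$ we have $|d(0,\cdot)-t|<(M+1)\delta$. Restrict $t$ to an arithmetic progression in $[t_0,2t_0]$ with step $4(M+1)\delta$. This gives at least $c/\delta$ pairwise disjoint sets $X_t$, and the points $p_t$ are $\delta$-separated.

**Step 2: four different directions.** The major semiaxis of $E_t$ lies in $[c\delta^{q/2},C]$. By pigeonholing, there is a number $a\ge c\delta^{q/2}$ such that it lies in $[a/2,a]$ for at least $c/(\delta\log(2/\delta))$ of our indices. Keep only these indices. Put $b=\delta^q/a$, and let $\ell_t$ be the line through $0$ along a major axis of $E_t$.

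By (4.7), there is a constant $C_2$ such that $X_t\cup B(p_t,\delta)$ lies within Euclidean distance $C_2a$ of $0$ and within Euclidean distance $C_2b$ of $\ell_t$.

Let $\mathbb D=\{|y|\le c_1a\}$. The convex hull of $X_t\cap\mathbb D$ has area at most $4c_1C_2\delta^q$. By Proposition 4.3 we can fix $c_1>0$ so small that
$$\text{both }U(p_t,\delta)\text{ and }U(p_t',\delta)\text{ contain points outside }\mathbb D.\tag{4.8}$$
For small $\delta$ we also have $J\subset\mathbb D$.

The set $X_t\setminus\mathbb D$ lies in the closed double cone $\Gamma_t$ of vectors that make an angle at most $\vartheta=C_3b/a$ with $\ell_t$, where $C_3=\pi C_2/(2c_1)$.

Fix $t$, and consider the indices $t'$ for which $\ell_{t'}$ makes an angle at most $3\vartheta$ with $\ell_t$. Their balls $B(p_{t'},\delta)$ lie in one rectangle of size $Ca\times Cb$. Since $ab=\delta^q$, Lemma 2.3 shows that there are at most $C$ such indices.

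The total number of indices tends to infinity as $\delta\to0$. So for small $\delta$ we can select four of them whose lines make pairwise angles greater than $3\vartheta$. Relabel them $1,\dots,4$. Any two of the cones $\Gamma_1,\dots,\Gamma_4$ meet only at $0$.

**Step 3: the contradiction.** Using (4.8), extend $\alpha_j$ at its two ends, inside $U(p_j,\delta)$ and $U(p_j',\delta)$ respectively, to points outside $\mathbb D$. From these points continue radially to infinity. Call the resulting path $\sigma_j$.

The images of the $\sigma_j$ are closed and connected. They are pairwise disjoint, because $\sigma_j\cap\mathbb D\subset X_j$ and $\sigma_j\setminus\mathbb D\subset\Gamma_j$. By (4.6) and the inclusion $J\subset\mathbb D$, the added parts miss $J$.

Each $\sigma_j$ separates $0$ from $x'$. Otherwise some path in its complement joins them. Truncate $\sigma_j$ at a very large circle, and close it up along that circle. The resulting closed path misses the joining path, so it has equal winding numbers about $0$ and $x'$. But its crossing number is $\nu(\alpha_j)\neq0$.

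Call $\sigma_j$ *one-sided* if its two rays lie in the same half of $\Gamma_j$. Two paths that are not one-sided have alternating ends on a large circle, so they intersect. Hence at least three of the four paths are one-sided.

Let $\sigma_j$ be one-sided, with both rays in the half-cone $\Gamma_j^+$. For large $R$, the set $\{|y|>R\}\setminus\Gamma_j^+$ is connected and misses $\sigma_j$. Let $O_j$ be the component of $\mathbb R^2\setminus\sigma_j$ containing it. Every $\sigma_k$ with $k\ne j$ meets this set, so $\sigma_k\subset O_j$.

At least one of $0,x'$ lies outside $O_j$. As there are at least three one-sided paths, we can find two of them, $\sigma_j$ and $\sigma_k$, and a point $z\in\{0,x'\}$ with $z\notin O_j\cup O_k$.

Take a shortest Euclidean segment from $z$ to $\sigma_j\cup\sigma_k$. By symmetry, assume that it ends on $\sigma_k\subset O_j$. It misses $\sigma_j$, so $z\in O_j$. This contradiction proves (2.5), and with it the first part of Theorem 2. ∎

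## 5. Proof of Theorem 3

We use the measure distance of Macías and Segovia [MS]. Note that (S) and condition (c) are invariant under quasisymmetric equivalence, and that $\rho$ is quasisymmetrically equivalent to $d$.

**Lemma 5.1.** *Suppose $\rho$ satisfies (N) and (D). Then*
$$\mu(x,y)=|B_\rho(x,\rho(x,y))|+|B_\rho(y,\rho(x,y))|$$
*is a quasi-distance that satisfies (N) and (A) and is quasisymmetrically equivalent to $\rho$. If $\rho$ satisfies (H), so does $\mu$.*

*Proof.* Put $m(x,r)=|B(x,r)|$. By doubling,
$$\mu(x,y)\sim m(x,d(x,y))\sim m(y,d(x,y)).$$
If $d(x,y)\ge d(y,z)$, then $d(x,z)\le2d(x,y)$, so $\mu(x,z)\le C\mu(x,y)$. The other case is symmetric. Hence $\mu$ is a quasi-distance.

The function $d(x,\cdot)$ is continuous, and it is unbounded because balls have finite measure. So for each $r$ there is $y$ with $d(x,y)=2r$. The ball $B(y,r)$ lies in $B(x,3r)\setminus B(x,r)$, and its measure is at least $c\,m(x,r)$ by doubling. Thus $m(x,3r)\ge(1+c)m(x,r)$. Together with doubling, this gives $\alpha,\beta>0$ such that
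$$c\lambda^\alpha\le\frac{m(x,\lambda r)}{m(x,r)}\le C\lambda^\beta\qquad(\lambda\ge1).$$
These bounds show that $\mu$ is quasisymmetrically equivalent to $d$.

Given $x$ and $u>0$, choose $r$ with $m(x,r)\le u\le m(x,2r)$. The same bounds give $B(x,cr)\subset B_\mu(x,u)\subset B(x,Cr)$. The remaining assertions follow from these inclusions and doubling. ∎

**(b) ⇒ (a), and (d) ⇒ (a) for $n\le2$.** Apply Theorem 1 or Theorem 2 to $\mu$. We obtain a cover with $\rho_\Theta\sim\mu$. This also proves the last sentence of Theorem 3.

**(a) ⇒ (c).** We may assume $\rho=\rho_\Theta$. Then (2.3)–(2.5) hold by Sections 2 and 3.

Let $v\ne0$ and $r=2d(x,x+v)$, so that $\|v\|_{x,r}\le1$. For $s\le r$, (2.4) gives $\|tv\|_{x,s}\le C|t|(r/s)^q$. By (2.5), there is a constant $t_1\in(0,1)$ such that
$$d(x,x+tv)\le C|t|^{1/q}\,d(x,x+v)\qquad(|t|\le t_1).\tag{5.1}$$

Apply (5.1) with base point $x+v$, vector $-v$ and $t=-t_1$. The triangle inequality then gives $d(x,x+(1+t_1)v)\le Cd(x,x+v)$. Iterating,
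$$d\big(x,x+(1+t_1)^kv\big)\le C^kd(x,x+v).$$
For $|t|>t_1$, take the least $k$ with $|t|\le t_1(1+t_1)^k$, and apply (5.1) to the vector $(1+t_1)^kv$. This yields $d(x,x+tv)\le C|t|^{\beta}d(x,x+v)$ for a constant $\beta>0$. So (c) holds for $d$, and hence for $\rho$.

**(c) ⇒ (b) and (H).** We may work with $d$. Taking $0\le t\le1$ gives (S), and hence (2.1).

For small $t>0$, the ball $B(x,r/L)$ contains the points $x\pm te_i$, where $(e_i)$ is the standard basis. So $B(x,r)$ contains their convex hull. This is (N).

Next fix $t>0$ with $\eta(t)\le1/2$. Then $t(B(x,2r)-x)\subset B(x,r)-x$, and so $|B(x,2r)|\le t^{-n}|B(x,r)|$.

If $B(x,r)$ were unbounded, the open convex set $K(x,r)$ would contain a ray $\{x+sv:s\ge0\}$ with $v\neq0$. Then $d(x,x+v)\le\eta(1/s)Lr\to0$ as $s\to\infty$, which is impossible. So balls have finite measure, and (D) holds. Finally, (H) follows from (2.1) and (D). ∎

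## 6. Sharpness

### Theorem 2 for $n\ge3$

The example is built on the Hopf fibration of $\mathbb R^3$ by pairwise skew lines; see [Ha]. Write $\mathbb R^n=\mathbb R\times\mathbb C\times\mathbb R^{n-3}$, and consider the diffeomorphism
$$\Phi(s,\zeta,u)=(s,(s+i)\zeta,u).$$
Define a metric by
$$d_0\big(\Phi(s,\zeta,u),\Phi(s',\zeta',u')\big)=\max\{|s-s'|,\,|\zeta-\zeta'|,\,|u-u'|\}.$$
It satisfies (N).

Take the ball of radius $r$ about $\Phi(s_0,\zeta_0,u_0)$. Translate its centre to the origin, and apply the volume-preserving shear $(s,w,u)\mapsto(s,w-s\zeta_0,u)$. The ball becomes
$$\{(s,w,u):|s|<r,\ |w|<r|s_0+s+i|,\ |u|<r\}.$$
Its volume is $c_nr^n(1+s_0^2+r^2/3)$, so (D) holds. It lies in the convex set
$$\{(s,w,u):|s|<r,\ |w|<r(1+|s_0|+r),\ |u|<r\},$$
which has comparable volume. So (H) holds.

However, (S) fails. For $R>0$ the points
$$y=\Phi(R,R,0)=(R,R^2+iR,0),\qquad y'=\Phi(-R,-R,0)=(-R,R^2-iR,0)$$
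satisfy $d_0(y,y')=2R$. Their midpoint is $(0,R^2,0)=\Phi(0,-iR^2,0)$, whose distance from $y$ is at least $R^2$.

Lemma 5.1, applied to $d_0$, now gives a quasi-distance that satisfies (N), (A) and (H) but not (S). It is not comparable, or even quasisymmetrically equivalent, to any $\rho_\Theta$. This completes the proof of Theorem 2. ∎

### Condition (N) cannot be dropped

Let $\chi$ be the indicator function of a closed half-space, and put
$$\rho(x,y)=\max\{|x-y|^n,\ |\chi(x)-\chi(y)|\}.$$
Each ball is either a Euclidean ball of radius $r^{1/n}$, or the intersection of such a ball with a half-space containing its centre. So (A), (D), (S) and (H) all hold. But (N) fails on the boundary hyperplane. Hence (N) cannot be omitted from any of Theorems 1–3.

## References

[BLW] M. Bownik, B. Li, T. Weissblat, *A characterization of spaces of homogeneous type induced by continuous ellipsoid covers of $\mathbb R^n$*, arXiv:2102.04602 (2021).

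[DDP] W. Dahmen, S. Dekel, P. Petrushev, *Two-level-split decomposition of anisotropic Besov spaces*, Constr. Approx. 31 (2010), 149–194.

[DPW] S. Dekel, P. Petrushev, T. Weissblat, *Hardy spaces on $\mathbb R^n$ with pointwise variable anisotropy*, J. Fourier Anal. Appl. 17 (2011), 1066–1107.

[Ha] M. Harrison, *Skew flat fibrations*, arXiv:1412.8448.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, New York, 2001.

[J] F. John, *Extremum problems with inequalities as subsidiary conditions*, in: Studies and Essays Presented to R. Courant, Interscience, New York, 1948, 187–204.

[MS] R. A. Macías, C. Segovia, *Lipschitz functions on spaces of homogeneous type*, Adv. Math. 33 (1979), 257–270.
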